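\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\title[Parallel hypersurfaces and tangent cones]{Parallel hypersurfaces and
uniqueness of tangent cones for Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colding and Minicozzi that a Ricci-flat
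manifold with Euclidean volume growth has only one tangent cone at infinity as
soon as some tangent cone has a smooth cross-section. The proof includes the
logarithmic rate of convergence and the corresponding theorem for local tangent
cones of noncollapsed Einstein limits. In place of the Green's function, it uses
the distance to a hypersurface and the Riccati equation.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $(M^n,g)$ be a complete manifold with $\Ric\geq 0$ and fix $p\in M$. A
tangent cone at infinity is a pointed Gromov-Hausdorff limit of
$(M,s_i^{-2}g,p)$ with $s_i\to\infty$. The volume ratio
\begin{equation}
V(s)=s^{-n}\,\Vol(B_s(p))
\end{equation}
is nonincreasing, and $M$ has Euclidean volume growth when its limit is positive.
In that case, Cheeger and Colding \cite{ChC1} showed that each tangent cone at
infinity is a metric cone $C(Y)$. The cross-section $Y$ is called smooth if it is
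a closed smooth Riemannian manifold.

Our purpose is to give a simple proof of the main theorem of Colding and
Minicozzi in \cite{CM1}:

\begin{Thm}[Uniqueness at $\infty$]\label{t:main}
Suppose that $M^n$ is complete and Ricci-flat, has Euclidean volume growth, and
has a tangent cone at infinity $C(N)$ with $N$ smooth. Then every tangent cone at
infinity is $C(N)$. Moreover, if $v$ is the vertex, then there are $C,\beta>0$ so
that for all large $s$
\begin{equation}\label{e:rate}
d_{GH}\big(B_s(p),B_s(v)\big)\leq C\,s\,(\log s)^{-\beta}\,.
\end{equation}
\end{Thm}

The proof also produces coordinates on the whole end. Outside a compact set,
$g=dr^2+r^2\gamma_r$, where the metrics $\gamma_r$ on $N$ converge in $C^4$ at
the rate $(\log r)^{-\beta}$.

The local theorem stated in \cite{CM1} is proven at the same time:

\begin{Thm}[Local uniqueness]\label{t:local}
Let $Z$ be a pointed Gromov-Hausdorff limit of complete Einstein manifolds
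$(M_i^n,p_i)$ whose Einstein constants are bounded and which satisfy
$\inf_i\Vol(B_1(p_i))>0$. If some tangent cone at $y\in Z$ has a smooth
cross-section, then it is the only tangent cone at $y$.
\end{Thm}

A lower Ricci bound is not enough for either theorem; see \cite{P}, \cite{ChC2}
and \cite{CN}. For minimal varieties, uniqueness of tangent cones with smooth
cross-section is due to Allard and Almgren \cite{AA} in the integrable case. Simon
\cite{S} removed integrability by extending the \L ojasiewicz inequality to
infinite dimensions. For Ricci-flat manifolds, Cheeger and Tian \cite{ChT} proved
uniqueness assuming integrability and quadratic curvature decay, and \cite{CM1}
removed both assumptions. In the K\"ahler setting there is an algebraic approach
that allows singular cross-sections, \cite{DS}.

The proof in \cite{CM1} rests on Colding's monotonicity formula \cite{C2} for the
Green's function and on a \L ojasiewicz-Simon inequality for a weighted
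Einstein-Hilbert functional. Park \cite{Pa} used the resulting decay estimate to
identify different scales, in an averaged sense, by a gradient flow. Yan and Zhu
\cite{YZ} adapted the method to linear volume growth. We know of no other proof
of Theorem \ref{t:main} in full generality.

\subsection{Proving uniqueness}

The Green's function enters \cite{CM1} because the distance to a point is not
regular enough. Our starting point is that the distance to a well chosen
hypersurface has no such defect. Take a scale where $M$ is close to $C(N)$, take
a copy of $N$ at that scale, and push it outward at unit speed. This gives
$g=dr^2+r^2\gamma_r$. The tensor $K=\Hess(r^2/2)-g$ vanishes on a cone,
determines the velocity of the curve $\gamma_r$, and satisfies
\begin{equation}\label{e:intro}
r\,\nabla_{\partial_r}K+K+K^2=-r^2R(\cdot,\partial_r)\partial_r\,.
\end{equation}
The right side is zero on \emph{every} smooth cone, and the linear term on the
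left is a damping term. Thus, as long as the curvature decays quadratically, $K$
stays small and $r$ stays smooth, with scale invariant bounds. This holds over any
number of scales, even if the nearby cone were to drift.

To rule out drifting, we use the trace of \eqref{e:intro}. It says that
\begin{equation}
r\,\frac{d}{dr}\int_N e^{\Tr K}\,d\mu_{\gamma_r}
=-\int_N|K|^2\,e^{\Tr K}\,d\mu_{\gamma_r}\,.
\end{equation}
By the Gauss equation, this monotone integral agrees with the ordinary
Einstein-Hilbert functional of $\gamma_r$ up to terms quadratic in $K$, and the
gradient of that functional is bounded by $K$ and $\nabla K$. A
\L ojasiewicz-Simon inequality then shows that the curve $\gamma_r$ is short.

\subsection{Effective uniqueness}

The argument needs only a finite range of scales, and it does not depend on how
long that range is. This gives the following analog of the effective theorem in
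\cite{CM1}. The hypothesis there is phrased with the Green's function; ours uses
the volume ratio, and we do not claim a rate on finite ranges.

\begin{Thm}[Effective uniqueness]\label{t:eff}
Given a Ricci-flat cone $C(N)$ of dimension $n$ with $N$ smooth and given
$\epsilon>0$, there is $\delta>0$ so that the following holds. If $M^n$ is
complete and Ricci-flat, $r_1<r_2$, and
\[
V(\delta r_1)-V(r_2/\delta)<\delta\,,\qquad
d_{GH}\big(B_{r_1}(p),B_{r_1}(v)\big)<\delta\,r_1\,,
\]
then $d_{GH}(B_s(p),B_s(v))<\epsilon\,s$ for every $s\in[r_1,r_2]$.
\end{Thm}

\subsection{Comparison with earlier arguments}

The plan of comparing a monotone quantity with a functional of Einstein-Hilbert
type, and applying a \L ojasiewicz-Simon inequality to the latter, is that of
\cite{CM1}. Three things make it shorter here. First, monotonicity and all
estimates for $K$ come from one ODE, so no analysis of the Green's function or its
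Hessian is needed. Second, all of the metrics $\gamma_r$ live on one manifold.
They are compared by integrating in $r$, and no quantitative form of the almost
cone theorem is used. Third, the functional has no weight and no constraint, and
its gradient may be measured in a strong norm. We can therefore prove the
\L ojasiewicz-Simon inequality in about a page, without second variation
formulas, the York decomposition or $W^{2,2}$ estimates. No result of \cite{CM1}
or \cite{C2} is used.

Several of the tools have precedents. Comparison along parallel hypersurfaces goes
back to Heintze and Karcher \cite{HK}. Wang \cite{W} used it to replace harmonic
functions in the proof of the Willmore inequality of \cite{AFM}, and our monotone
quantity is a variant of the Willmore integral. Normal coordinates off a large
hypersurface appear in \cite{BKN} for asymptotically flat ends, and the
differentiated Riccati equation appears in \cite{BG} for asymptotically hyperbolic
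ones. Giving up a small power through interpolation is a device used in
\cite{CM2}. Section \ref{s:LS} combines the finite dimensional reduction of
\cite{S} with the gauge of \cite{E}, \cite{BE} and a modification of the Ricci
operator in the spirit of \cite{D}.

\subsection{Normalizations}

As in \cite{CM1}, $n\geq3$. We put $m=n-1$. The metric $g_0$ on $N$ then has
$\Ric_{g_0}=(m-1)g_0$, and norms of tensors on $N$ are taken with respect to
$g_0$. The sign of the curvature tensor is such that $R(\cdot,X)X$ has trace
$\Ric(X,X)$. In a pointed space $Z$, $|x|$ is the distance to the base point, and
$s^{-1}Z$ is $Z$ with distances divided by $s$. Cones are based at the vertex, and
Gromov-Hausdorff distances and limits are pointed. Constants $C,c>0$ may differ
from one occurrence to the next.

\section{The proof of uniqueness}\label{s:one}

In this section we list five properties of a family of parallel hypersurfaces and
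deduce the theorems from them. The properties are proven in Sections
\ref{s:par}--\ref{s:LS}.

\subsection{Convergence to cones}

Call a pointed limit $Z$ as in Theorem \ref{t:local} an \emph{Einstein space}; a
complete Einstein manifold is an example. A point of $Z$ is \emph{regular} if a
neighborhood of it is a smooth Riemannian $n$-manifold. On the regular set
$\Ric=\lambda g$, where $\lambda$ is the limit of the Einstein constants. For
Theorem \ref{t:main} alone, one can take all the spaces $Z_i$ below to be
rescalings of $M$, with $\lambda=0$.

Besides Gromov compactness, we use two standard facts about convergence.

\begin{enumerate}
\item[(A)] (\cite{A}, \cite{C1}, \cite[Sections 5 and 7]{ChC2}.) Suppose that
Einstein spaces $Z_i$, with $\lambda_i$ bounded and $\inf_i\Vol(B_1(p_i))>0$,
converge to $Z$. Then the convergence is smooth on compact subsets of the regular
set of $Z$; in particular, the corresponding parts of $Z_i$ are regular for large
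$i$. A point of $Z$ is regular if it is a limit of centers of regular balls of a
fixed radius with uniformly bounded curvature.\footnote{These statements are
usually made for manifolds $Z_i$. They follow from the $\epsilon$-regularity
theorem, which passes to limits and so holds on Einstein spaces too.}
\item[(B)] (\cite{ChC1}, \cite[Section 5]{ChC2}.) Tangent cones at points of
Einstein spaces are metric cones. So is any limit of complete manifolds
$(M_i^n,p_i)$ with $\Ric\geq0$ for which $s^{-n}\Vol(B_s(p_i))$ tends to the same
positive number for every $s>0$. This includes tangent cones at infinity when the
volume growth is Euclidean. In each case the base point is a vertex.
\end{enumerate}

Let $1\leq b_i\leq\infty$; an infinite endpoint is always omitted from an
interval. A sequence of Einstein spaces $(Z_i,p_i)$ is \emph{conical on
$[1,b_i]$} if, for every choice of $s_i\in[1,b_i]$,
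\[
\lambda_is_i^2\to0\,,\qquad \liminf s_i^{-n}\Vol(B_{s_i}(p_i))>0\,,
\]
and every subsequential limit of $s_i^{-1}Z_i$ is a metric cone. All three
uniqueness statements will follow from:

\begin{Thm}\label{t:seq}
Suppose that $Z_i$ is conical on $[1,b_i]$ with $b_i<\infty$, and that
$Z_i\to C(N)$ with $N$ smooth. Then $b_i^{-1}Z_i\to C(N)$.
\end{Thm}

We first work under a curvature bound, which is removed in subsection
\ref{ss:uni}. Set $\Lambda=1+\sup_{C(N)\setminus\{v\}}|x|^2|\Rm|$. A \emph{neck}
is a sequence $Z_i$ that is conical on $[1,b_i]$, converges to $C(N)$, and
satisfies
\begin{equation}\label{e:curv}
x\text{ is regular and }|x|^2\,|\Rm|(x)\leq\Lambda
\end{equation}
whenever $x\in Z_i$ and $\frac12\leq|x|<b_i$. Statements about a neck are meant
for all sufficiently large $i$, with constants independent of $i$ and of the
scale. We usually omit the index $i$.

\subsection{The functional $\cF$ and the five properties}

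For a metric $\gamma$ on $N$ with scalar curvature $R_\gamma$, define
\begin{align}
E(\gamma)&=\Ric_\gamma-(m-1)\,\gamma\,,\\
\cF(\gamma)&=\frac{1}{2(m-1)}\int_N\big(R_\gamma-(m-1)(m-2)\big)\,d\mu_\gamma
-\Vol(N,g_0)\,.
\end{align}
Both vanish at $g_0$. Let $\cU$ be a closed ball around $g_0$ in $C^4$. Its radius
depends only on $g_0$ and is small enough for (5) below and for
$\frac12g_0\leq\gamma\leq2g_0$ to hold on $\cU$.

Given a neck, we will construct a compact set $D\subset Z$ and the function
$r=\frac12+d(\cdot,D)$ on the closure of its complement, with $|r-|x||\leq 1$. The
region $\{r\leq2b\}$ will be $[\frac12,2b]\times N$ with a smooth metric
\begin{equation}\label{e:gauss}
g=dr^2+r^2\,\gamma_r\,.
\end{equation}
We will also define a smooth function $W$ on $[\frac12,2b]$. For $s\in[1,b]$, put
\begin{equation}
Q(s)=W(s/2)-W(2s)\,.
\end{equation}
For each fixed $q\in(0,\frac12)$, the following hold:
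\begin{enumerate}
\item $\gamma_1\to g_0$ smoothly as $i\to\infty$. If $s_i\in[1,b_i]$ and
$s_i^{-1}Z_i\to C(Y)$ along a subsequence, then $(N,\gamma_{s_i})\to Y$ in the
Gromov-Hausdorff sense along that subsequence.
\item $W$ is nonincreasing, and $\sup_{[1,b_i]}Q\to0$ as $i\to\infty$.
\item If $s\in[1,b]$ and $\gamma_s\in\cU$, then
$\|s\,\partial_s\gamma_s\|_{C^4}+\|E(\gamma_s)\|_{C^1}\leq C\,Q(s)^q$.
\item If $s\in[1,b]$ and $\gamma_s\in\cU$, then
$|W(s)-\cF(\gamma_s)|\leq C\,Q(s)^{2q}$.
\item There is $\theta\in(0,1]$, depending only on $g_0$, so that
$|\cF(\gamma)|\leq C\,\|E(\gamma)\|_{C^1}^{1+\theta}$ on $\cU$.
\end{enumerate}

\subsection{The length of the curve of metrics}

Fix $q<\frac12$ with $q\,(2+\theta)>1$ and set
\begin{equation}
\tau=q\,(1+\theta)\in(0,1)\,,\qquad \sigma=\frac{\tau+q-1}{\tau}\in(0,1)\,.
\end{equation}
By (2), we may assume that $Q\leq1$. If $\gamma_s\in\cU$, then (3), (4) and (5)
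give $|W(s)|\leq C\,Q(s)^\tau$. The interval $[W(2s),W(s/2)]$ contains $W(s)$ and
has length $Q(s)\leq Q(s)^\tau$. Therefore
\begin{equation}\label{e:key}
|w|\leq C\,Q(s)^\tau\quad\text{for all }w\in[W(2s),W(s/2)]\,,
\quad\text{if }\gamma_s\in\cU\,.
\end{equation}

\begin{Pro}\label{p:length}
In a neck, $\gamma_s\in\cU$ for all $s\in[1,b]$, and for $1\leq s_1\leq s_2\leq b$
\begin{equation}\label{e:length}
\|\gamma_{s_2}-\gamma_{s_1}\|_{C^4}
\leq C\,\big(Q(s_1)^{\tau\sigma}+Q(s_2)^{\tau\sigma}\big)\,.
\end{equation}
In particular, $\sup_{[1,b_i]}\|\gamma_s-g_0\|_{C^4}\to0$ as $i\to\infty$.
\end{Pro}

\begin{proof}
Assume first that $\gamma_s\in\cU$ for $s\in[s_1,s_2]$. The function
$f=\operatorname{sign}(W)\,|W|^\sigma$ is nonincreasing. By \eqref{e:key} and the
identity $1+\tau(\sigma-1)=q$,
\[
f(s/2)-f(2s)=\int_{W(2s)}^{W(s/2)}\sigma\,|w|^{\sigma-1}\,dw\geq c\,Q(s)^q\,.
\]
Combining this with (3) gives
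\begin{align*}
\|\gamma_{s_2}-\gamma_{s_1}\|_{C^4}
&\leq C\int_{s_1}^{s_2}\big(f(s/2)-f(2s)\big)\frac{ds}{s}
=C\left(\int_{s_1/2}^{2s_1}f\,\frac{ds}{s}
-\int_{s_2/2}^{2s_2}f\,\frac{ds}{s}\right)\\
&\leq C\,\big(f(s_1/2)-f(2s_2)\big)\,.
\end{align*}
Applying \eqref{e:key} at $s_1$ and at $s_2$ gives \eqref{e:length}.

Now take $s_1=1$. For as long as $\gamma_s$ remains in $\cU$, its distance to
$g_0$ is at most $\|\gamma_1-g_0\|_{C^4}+C\sup Q^{\tau\sigma}$. This tends to zero
by (1) and (2). Hence, for large $i$, the curve never reaches the boundary of
$\cU$.
\end{proof}

\subsection{Uniqueness}\label{ss:uni}

\begin{proof}[Proof of Theorem \ref{t:seq}]
Let $c_i\leq b_i$ be the largest number so that \eqref{e:curv} holds for
$\frac12\leq|x|<c_i$. By (A), $c_i\geq1$ for large $i$, so we have a neck on
$[1,c_i]$. Proposition \ref{p:length} gives $\gamma_{c_i}\to g_0$. By (1), every
subsequential limit of $c_i^{-1}Z_i$ is then $C(N)$, so $c_i^{-1}Z_i\to C(N)$. By
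(A) and the choice of $\Lambda$, \eqref{e:curv} holds for
$c_i/2\leq|x|\leq2c_i$ when $i$ is large. Since $c_i$ is maximal, $c_i=b_i$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorems \ref{t:main} and \ref{t:local}]
Let $Z$ be $M$ based at $p$, or the limit space based at $y$. Let $a_i$ be scales
that give the cone $C(N)$, and let $s_i$ be scales that give any other tangent
cone. Both sequences tend to $\infty$, or both tend to $0$. After passing to
subsequences, we may thus assume that $a_i\leq s_i$. By (B) and volume comparison,
$Z_i=a_i^{-1}Z$ is conical on $[1,s_i/a_i]$. Theorem \ref{t:seq} gives
$s_i^{-1}Z\to C(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eff}]
Suppose that there are counterexamples $M_i$ with $\delta_i\to0$. Scale them so
that $r_1=1$, and let $b_i$ be a value of $s$ where the conclusion fails. By
volume convergence (\cite{C1}, \cite[Theorem 5.9]{ChC2}), $V(1)$ tends to
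$\Vol(B_1(v))>0$. The hypothesis on $V$ and (B) then show that $M_i$ is conical on
$[1,b_i]$. Any limit of the $M_i$ is a cone with the same unit ball as $C(N)$, so
$M_i\to C(N)$. Theorem \ref{t:seq} now contradicts the choice of $b_i$.
\end{proof}

\subsection{Decay}

\begin{proof}[Proof of the rate in Theorem \ref{t:main}]
We now know that $s^{-1}M\to C(N)$ as $s\to\infty$. By (A), \eqref{e:curv} holds
outside a compact set, so $a_i^{-1}M$ is a neck with $b_i=\infty$. Fix one large
$i$ and replace $M$ by $a_i^{-1}M$.

By \eqref{e:key}, the monotone function $W$ is bounded, so $Q(s)\to0$ as
$s\to\infty$. Using \eqref{e:key} again, $W$ decreases to $0$. Set
$w_j=W(4^j/2)$ and $\rho=\frac1\tau-1>0$. Then \eqref{e:key} gives
$w_j^{1+\rho}\leq C\,(w_j-w_{j+1})$. If $w_{j+1}>0$, convexity gives
\[
w_{j+1}^{-\rho}-w_j^{-\rho}\geq\rho\,w_j^{-1-\rho}\,(w_j-w_{j+1})\geq c\,.
\]
Hence $w_j\leq C\,j^{-1/\rho}$, and $Q(s)\leq W(s/2)\leq C\,(\log s)^{-1/\rho}$
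for large $s$. By \eqref{e:length}, $\gamma_s$ converges to a metric
$\gamma_\infty$ and, with $\beta=\tau\sigma/\rho$,
\begin{equation}
\|\gamma_s-\gamma_\infty\|_{C^4}\leq C\,(\log s)^{-\beta}\,.
\end{equation}

On $\{r\geq\sqrt s\}$, the metrics $g$ and $dr^2+r^2\gamma_\infty$ therefore agree
up to a factor $1+C(\log s)^{-\beta}$. The complement of this region has diameter
at most $C\sqrt s$, both in $M$ and in $C(N,\gamma_\infty)$. A shortest path in
either space can be transferred to the other, after replacing the part between its
first and last visits to that complement. Thus the two distance functions on
$\{\sqrt s\leq r\leq s\}$ differ by at most $C\,s\,(\log s)^{-\beta}+C\sqrt s$.
Since $|r-|x||\leq1$, this proves \eqref{e:rate} for the cone
$C(N,\gamma_\infty)$. That cone is then a tangent cone at infinity, so it is
isometric to $C(N)$.
\end{proof}

\section{Parallel hypersurfaces in a neck}\label{s:par}

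In this section we construct the coordinates \eqref{e:gauss}, estimate the
derivatives of $r$, and verify property (1).

\subsection{The distance function}

By (A), the annulus $\{\frac18\leq|x|\leq8\}$ of $C(N)$ embeds in $Z_i$ so that
the metrics converge smoothly. Let $\Sigma\cong N$ be the image of
$\{|x|=\frac12\}$. It bounds a compact set $D$ that lies between the balls of
radii $\frac12\pm o(1)$ about $p_i$. On the closure of $Z\setminus D$, the
function $r=\frac12+d(\cdot,D)$ therefore satisfies
\begin{equation}\label{e:close}
\sup\big|\,r-|x|\,\big|\to0\quad\text{as }i\to\infty\,.
\end{equation}
For $y\in N$, let $t\mapsto\Gamma(t,y)$ be the unit speed geodesic that leaves
$\Sigma$ at time $t=\frac12$ in the outward normal direction. If
$\{r\leq r(z)\}$ is regular, then a shortest path from $D$ to $z$ is such a
geodesic, so
\begin{equation}\label{e:onto}
z=\Gamma(r(z),y)\quad\text{for some }y\in N\,.
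\end{equation}
On $[\frac12,4]\times N$, the maps $\Gamma$ converge smoothly to the polar
coordinates of $C(N)$. They are thus embeddings there, and \eqref{e:onto} gives
$r(\Gamma(t,y))=t$ for $t\leq4$. So on $\{r\leq4\}$ we have \eqref{e:gauss}, and
$r$ converges smoothly to $|x|$. In particular, $\gamma_1\to g_0$.

\begin{Lem}\label{l:cpt}
There are $\epsilon_i\to0$ and constants $c,C_k$ so that, for each $k$ and all
large $i$, every point $z$ with $r(z)\leq3b$ has the following properties.
\begin{enumerate}
\item[(a)] It is regular, the injectivity radius at $z$ is at least $c\,r$, and
$r^{2+k}|\nabla^k\Rm|\leq C_k$.
\item[(b)] If $\nu$ and $\nu'$ are the unit tangents at $z$ of shortest paths from
$D$ to $z$, then $|\nu-\nu'|\leq\epsilon_i$ and
$r^2\,|R(\cdot,\nu)\nu|\leq\epsilon_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to show that every sequence of such points $z_i$ has a subsequence
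along which (a) holds with some constants and the quantities in (b) tend to zero.
This is clear on $\{r\leq4\}$, so assume that $s_i=r(z_i)\geq1$. Put
$t_i=\min\{s_i,b_i\}$, so that $1\leq s_i/t_i\leq3$. Along a subsequence,
$t_i^{-1}Z_i$ converges to a cone $C(Y)$, and hence so does $s_i^{-1}Z_i$. By
\eqref{e:curv} and (A), the annulus $\{\frac12<|x|<1\}$ in $C(Y)$ is regular. By
dilation, so is everything except the vertex. Thus $C(Y)$ is a smooth Riemannian
cone\footnote{The function $|x|$ is smooth too. By the law of cosines, $|x|^2$ is
locally a constant plus a linear combination of the squared distances to two
nearby points on one ray.} and the convergence is smooth away from the vertex.
This gives (a).

By \eqref{e:close}, $r/s_i$ converges to $|x|$. The part of a shortest path from
$D$ to $z_i$ on which $r\geq s_i/2$ therefore subconverges smoothly to a unit
speed geodesic along which $|x|$ grows at unit speed. Such a geodesic is radial.
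So both tangents converge, after rescaling, to the radial vector $\partial$. Since
$R(\cdot,\partial)\partial=0$ on a cone, (b) follows.
\end{proof}

\subsection{The Riccati equation}

Where $r$ is smooth, define
\begin{equation}
X=r\,\nabla r\,,\qquad K=\nabla X-I\,.
\end{equation}
The endomorphism $K$ is symmetric and $K(X)=0$. The level sets of $r$ have shape
operator $(I+K)/r$. Consequently, in the coordinates \eqref{e:gauss},
\begin{equation}\label{e:vel}
r\,\partial_r\gamma_r=2\,\gamma_r(K\cdot,\cdot)\,.
\end{equation}
Differentiating $\nabla_XX=X$ and commuting derivatives gives the Riccati equation
\begin{equation}\label{e:ric}
\nabla_XK+K+K^2=-R(\cdot,X)X\,.
\end{equation}

\begin{Pro}\label{p:gauss}
The map $\Gamma$ is a diffeomorphism from $[\frac12,2b]\times N$ to
$\{r\leq2b\}$, with $r(\Gamma(t,y))=t$. On this region \eqref{e:gauss} holds, and
$\sup|K|\to0$ as $i\to\infty$.
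\end{Pro}

\begin{proof}
Enlarge $\epsilon_i\to0$ so that $\epsilon_i>0$ and $|K|\leq\epsilon_i$ on
$\Sigma$, and take $i$ so large that $\epsilon_i<\frac14$. Consider the
$s\in[1,2b]$ such that every normal geodesic minimizes the distance to $D$ up to
time $s$. They form an interval containing $1$. It is closed because
$\{r\leq s\}$ is compact and regular. Fix $s$ in this interval. A minimizing
normal geodesic has no focal point, and meets no other minimizing one, before its
endpoint. So $\Gamma$ is an injective local diffeomorphism on
$[\frac12,s)\times N$, and the Gauss lemma gives \eqref{e:gauss} there.

By \eqref{e:ric} and Lemma \ref{l:cpt}(b), wherever $K\neq0$ in this region,
\[
r\,\partial_r|K|\leq-|K|+|K|^2+\epsilon_i\,.
\]
The right side is negative when $|K|=2\epsilon_i$, so $|K|\leq2\epsilon_i$ for
$r<s$. By \eqref{e:vel}, $\gamma_r$ does not degenerate as $r\to s$. Hence
$\Gamma$ is also a local diffeomorphism at the points of $\{s\}\times N$.

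Suppose that $\Gamma(s,y)=\Gamma(s,y')=z$ with $y\neq y'$. The first components of
the two local inverses of $\Gamma$ are smooth functions near $z$. Their gradients
at $z$ are the tangents $\nu,\nu'$ of the two geodesics. Since
$|\nu-\nu'|\leq\epsilon_i$, both functions decrease in the direction $-\nu$. This
produces a point with two preimages in $[\frac12,s)\times N$, which is impossible.

Thus $\Gamma$ is an injective local diffeomorphism on the compact set
$[\frac12,s]\times N$, and hence on $[\frac12,s+\eta]\times N$ for a small
$\eta>0$. If $\eta$ is small and $s\leq t\leq s+\eta$, then $z=\Gamma(t,y)$ lies
outside $D$ and $r(z)\leq t\leq 3b$. By \eqref{e:onto} and injectivity, $r(z)=t$.
So the interval is also open in $[1,2b]$, and it is all of $[1,2b]$. Finally,
$\Gamma$ is onto by \eqref{e:onto}.
\end{proof}

\begin{proof}[Proof of (1)]
We have already seen that $\gamma_1\to g_0$. Suppose that $s_i^{-1}Z_i\to C(Y)$.
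As in Lemma \ref{l:cpt}, the convergence is smooth away from the vertex. The
functions $r/s_i$ converge uniformly to $|x|$. Near $\{|x|=1\}$ their Hessians are
bounded, because $K$ is. So they converge in $C^1$ there, and the level sets
$\{r/s_i=1\}$ converge in $C^1$ to $\{|x|=1\}=Y$. The induced metrics on these
level sets are the $\gamma_{s_i}$.
\end{proof}

\subsection{Higher derivatives}

The damping in \eqref{e:ric} survives differentiation.

\begin{Lem}\label{l:higher}
For each $k$ there is $C_k$ so that $r^k|\nabla^kK|\leq C_k$ on $\{r\leq2b\}$ for
all large $i$.
\end{Lem}

\begin{proof}
Write $*$ for linear combinations of contractions with universal coefficients.
Since $\nabla X=I+K$, any tensor $T$ satisfies
\[
\nabla(\nabla_XT)=\nabla_X\nabla T+\nabla T+K*\nabla T+\Rm*X*T\,.
\]
Differentiating \eqref{e:ric} $k\geq1$ times therefore gives
\begin{align*}
\nabla_X\nabla^kK+(k+1)\nabla^kK
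&=\sum_{j+l=k}\nabla^jK*\nabla^lK+\nabla^k(\Rm*X*X)\\
&\qquad+\sum_{j+l=k-1}\nabla^j(\Rm*X)*\nabla^lK\,.
\end{align*}
Put $T_k=r^k\nabla^kK$ and assume inductively that $T_0,\dots,T_{k-1}$ are
bounded. Then $|\nabla^jX|\leq C\,r^{1-j}$ for $j\leq k$. By Lemma
\ref{l:cpt}(a), every term on the right other than $K*\nabla^kK$ is at most
$C\,r^{-k}$. As $X(r^k)=k\,r^k$, we get
\[
|\nabla_XT_k+T_k|\leq C\,|K|\,|T_k|+C\,.
\]
For large $i$ we have $C|K|\leq\frac12$, and so
$r\,\partial_r|T_k|\leq-\frac12|T_k|+C$ wherever $T_k\neq0$. Since $T_k\to0$ on
$\Sigma$, this bounds $T_k$.
\end{proof}

\section{Proving properties (2), (3) and (4)}\label{s:mono}

\subsection{Monotonicity}

Set $\kappa=\Tr K$ and $u=\kappa+\frac12\lambda r^2$, and define
\begin{equation}
W(r)=\int_Ne^{u}\,d\mu_{\gamma_r}-|\lambda|\,r^2-\Vol(N,g_0)\,.
\end{equation}
In a neck, $K$, $\lambda r^2$ and $u$ tend to zero uniformly on $\{r\leq2b\}$.

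\begin{proof}[Proof of (2)]
The traces of \eqref{e:vel} and \eqref{e:ric} are
\begin{equation}\label{e:traces}
r\,\partial_r\,d\mu_{\gamma_r}=\kappa\,d\mu_{\gamma_r}\,,\qquad
r\,\partial_r\kappa=-\kappa-|K|^2-\lambda r^2\,.
\end{equation}
Hence $r\,\partial_r(e^u\,d\mu_{\gamma_r})=-|K|^2e^u\,d\mu_{\gamma_r}$. So $W$ is
nonincreasing and
\begin{equation}\label{e:Q}
Q(s)=\int_{s/2}^{2s}\int_N|K|^2e^u\,d\mu_{\gamma_r}\,\frac{dr}{r}
+\frac{15}{4}\,|\lambda|\,s^2\,.
\end{equation}
The integral $\int_Ne^u\,d\mu_{\gamma_r}$ is at most its value at $r=\frac12$,
which is bounded. Thus $Q(s)\leq C\sup|K|^2+4|\lambda|s^2$, and this tends to zero
uniformly.
\end{proof}

\subsection{Pointwise bounds on $K$}

\begin{Lem}\label{l:interp}
Given $q\in(0,\frac12)$, for $s\in[1,b]$ we have on $\{r=s\}$
\begin{equation}
\sum_{j=0}^4s^j\,|\nabla^jK|\leq C\,Q(s)^q\,.
\end{equation}
\end{Lem}

\begin{proof}
Choose an integer $k$ so that $a=(n+4)/k\leq1-2q$. Use the metric $s^{-2}g$ and
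normal coordinates centered at a point of $\{r=s\}$. By Lemma \ref{l:cpt}(a), they
exist on a ball $B\subset\{s/2<r<2s\}$ of a fixed radius, on which the metric is
uniformly equivalent to the Euclidean one and bounded in $C^k$. The volume element
of $g$ is $r^{n-1}dr\,d\mu_{\gamma_r}$, so \eqref{e:Q} gives
$\|K\|_{L^2(B)}^2\leq C\,Q(s)$. Lemma \ref{l:higher} gives
$\|K\|_{W^{k,2}(B)}\leq C$. By the Sobolev and interpolation inequalities on a
Euclidean ball,
\[
\|K\|_{C^4(B)}\leq C\,\|K\|_{W^{n+4,2}(B)}
\leq C\,\|K\|_{L^2(B)}^{1-a}\,\|K\|_{W^{k,2}(B)}^{a}
\leq C\,Q(s)^{\frac{1-a}{2}}\,.
\]
The lemma follows since $Q\leq1$.
\end{proof}

\subsection{The Gauss equation}

\begin{proof}[Proof of (3) and (4)]
Regard symmetric tensors on $N$ as endomorphisms by means of $\gamma_r$. The
contracted Gauss equation for a level set, multiplied by $r^2$, is
\[
\Ric_{\gamma_r}=\lambda r^2I-R(\cdot,X)X+(m+\kappa)(I+K)-(I+K)^2\,.
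\]
Eliminate the curvature term with \eqref{e:ric}, and then take the trace using
\eqref{e:traces}. This gives
\begin{align}
E(\gamma_r)&=\nabla_XK+(m-1+\kappa)\,K+(\kappa+\lambda r^2)\,I\,,\label{e:E}\\
R_{\gamma_r}&=m(m-1)+2(m-1)\,u+\kappa^2-|K|^2\,.\label{e:R}
\end{align}

Suppose that $\gamma_s\in\cU$. In the metric $s^{-2}g$, the level set $\{r=s\}$
has induced metric $\gamma_s$ and shape operator $I+K$. By the Gauss formula, the
bound in Lemma \ref{l:interp} then also holds for four intrinsic covariant
derivatives of $K$ and for one of $\nabla_XK$. For $j\leq4$, the $C^j$ norms
defined by $g_0$ and by a metric in $\cU$ are uniformly equivalent. Also
$|\lambda|s^2\leq Q(s)\leq 1$ by \eqref{e:Q}. Now (3) follows from \eqref{e:vel}
and \eqref{e:E}.

Next, \eqref{e:R} gives
\[
W(s)-\cF(\gamma_s)=\int_N\left(e^u-1-u+\frac{|K|^2-\kappa^2}{2(m-1)}\right)
d\mu_{\gamma_s}-|\lambda|\,s^2\,.
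\]
In absolute value this is at most $C\sup_{\{r=s\}}|K|^2+C\,|\lambda|s^2$. By Lemma
\ref{l:interp}, it is at most $C\,Q(s)^{2q}$, which is (4).
\end{proof}

\section{The \L ojasiewicz-Simon inequality for $\cF$}\label{s:LS}

It remains to prove (5), which concerns only $(N,g_0)$. We will reduce it to the
classical inequality of \L ojasiewicz \cite{L}: if $f$ is real analytic near $0$
in a finite dimensional space and $f(0)=0$, then there are $C$ and
$\theta\in(0,1]$ so that, near $0$,
\begin{equation}\label{e:loj}
|f|\leq C\,|\nabla f|^{1+\theta}\,.
\end{equation}

Fix $\alpha\in(0,1)$. In this section $\dv$, $\Delta$, $\Hess$ and $\Tr$ refer to
$g_0$ unless marked otherwise. Near $g_0$, the maps
$E:C^{2,\alpha}\to C^{\alpha}$ and $\cF:C^{2,\alpha}\to\mathbb{R}$ are analytic.
Indeed, they are built from $\gamma^{-1}$, $\sqrt{\det\gamma}$ and the derivatives
of $\gamma$ of order at most two by products and bounded linear maps, and
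$C^\alpha$ is a Banach algebra. The standard first variation formulas
\cite[Theorem 1.174, Proposition 4.17]{Be} give
\begin{align}
dE_{g_0}(h)&=-\tfrac12\big(\Delta h+\Hess\Tr h\big)+\tfrac12\,\cL_{\dv h}\,g_0
+\text{terms of order zero}\,,\label{e:dE}\\
d\cF_\gamma(h)&=-\frac{1}{2(m-1)}\int_N\big\langle E(\gamma)
-\tfrac12(\Tr_\gamma E(\gamma))\,\gamma\,,\,h\big\rangle_\gamma\,d\mu_\gamma\,.
\label{e:dF}
\end{align}
Here $\cL$ is the Lie derivative, and vector fields are identified with one-forms.

\subsection{Fixing the gauge}

We need only the following elementary part of the slice theorem of \cite{E}.

\begin{Lem}\label{l:gauge}
If $\gamma$ is close to $g_0$ in $C^4$, then there is a diffeomorphism $\varphi$
with $\dv(\varphi^*\gamma)=0$. As $\gamma\to g_0$ in $C^4$, $\varphi$ tends to the
identity in $C^{3,\alpha}$ and $\varphi^*\gamma\to g_0$ in $C^{2,\alpha}$.
\end{Lem}

\begin{proof}
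For a small vector field $U$, let $\varphi_U(x)=\exp_xU(x)$. Composition of maps
is $C^1$ from $C^4\times C^3$ to $C^3$, so $(U,\gamma)\mapsto\varphi_U^*\gamma$ is
$C^1$ from $C^{3,\alpha}\times C^4$ to $C^{2,\alpha}$. The map
$(U,\gamma)\mapsto\dv(\varphi_U^*\gamma)$ takes values in the $C^{1,\alpha}$
fields that are $L^2$-orthogonal to the Killing fields. Its derivative in $U$ at
$(0,g_0)$ is $U\mapsto\dv\cL_Ug_0$. This operator is elliptic and self-adjoint,
and its kernel is the space of Killing fields. Restrict $U$ to the orthogonal
complement of the kernel and apply the implicit function theorem.
\end{proof}

\subsection{Reduction to finite dimensions}

\begin{proof}[Proof of (5)]
With $\varphi$ as in Lemma \ref{l:gauge}, we have
$\cF(\varphi^*\gamma)=\cF(\gamma)$ and
$\|E(\varphi^*\gamma)\|_{C^\alpha}=\|\varphi^*E(\gamma)\|_{C^\alpha}
\leq C\,\|E(\gamma)\|_{C^1}$. So it suffices to show that
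\begin{equation}\label{e:goal}
|\cF(g_0+h)|\leq C\,\varepsilon^{1+\theta}\,,\qquad
\text{where }\varepsilon=\|E(g_0+h)\|_{C^\alpha}\,,
\end{equation}
when $h$ is small in $C^{2,\alpha}$ and $\dv h=0$.

For all small $h\in C^{2,\alpha}$, divergence free or not, define
\[
\Psi(h)=E(g_0+h)-\tfrac12\,\cL_{\dv h}\,g_0\,.
\]
By \eqref{e:dE}, $L=d\Psi_0$ has principal part $-\frac12(\Delta h+\Hess\Tr h)$.
For $0\leq t\leq1$, the symbol of $\Delta h+t\Hess\Tr h$ is, up to sign,
\[
h\mapsto|\xi|^2h+t\,(\Tr h)\,\xi\otimes\xi\,.
\]
This is injective for $\xi\neq0$, as one sees by first taking the trace. Hence
$L:C^{2,\alpha}\to C^\alpha$ is Fredholm with the same index as $\Delta$, namely
zero. We can therefore choose a bounded operator $P:C^{2,\alpha}\to C^\alpha$,
with finite dimensional range $H$, so that $L+P$ is invertible. By the inverse
function theorem for analytic maps of Banach spaces \cite{Wh}, $\Psi+P$ has an
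analytic inverse $\Phi$ near $0$, with $\Phi(0)=0$. The function
\[
f(x)=\cF(g_0+\Phi(x))\,,\qquad x\in H\,,
\]
is analytic near $0$ and vanishes there, so it satisfies \eqref{e:loj}.

Now let $h$ be small with $\dv h=0$, and put $x=Ph$. Then $\Psi(h)=E(g_0+h)$, and
so $h=\Phi\big(x+E(g_0+h)\big)$. Since $\Phi$ is Lipschitz near $0$,
\[
\|h-\Phi(x)\|_{C^{2,\alpha}}\leq C\,\varepsilon\,.
\]
Since $E$ is also locally Lipschitz, $\|E\|_{C^\alpha}\leq C\,\varepsilon$ on the
segment from $g_0+h$ to $g_0+\Phi(x)$. By \eqref{e:dF}, $d\cF$ has norm at most
$C\,\varepsilon$ on this segment. Integrating along the segment, and using the
chain rule at its endpoint, we get
\[
|\cF(g_0+h)-f(x)|\leq C\,\varepsilon^2\,,\qquad|\nabla f(x)|\leq C\,\varepsilon\,.
\]
Together with \eqref{e:loj}, these give \eqref{e:goal}. This proves (5) and
completes the proofs of Theorems \ref{t:main}, \ref{t:local} and \ref{t:eff}.
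\end{proof}

\begin{thebibliography}{ChC2}

\bibitem[AFM]{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri,
\emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with
nonnegative Ricci curvature}, Invent. Math. 222 (2020), 1033--1101.

\bibitem[AA]{AA} W.K. Allard and F.J. Almgren, Jr.,
\emph{On the radial behavior of minimal surfaces and the uniqueness of their
tangent cones}, Ann. of Math. 113 (1981), 215--265.

\bibitem[A]{A} M.T. Anderson,
\emph{Convergence and rigidity of manifolds under Ricci curvature bounds},
Invent. Math. 102 (1990), 429--445.

\bibitem[BG]{BG} E. Bahuaud and R. Gicquaud,
\emph{Conformal compactification of asymptotically locally hyperbolic metrics},
arXiv:0811.4184.

\bibitem[BKN]{BKN} S. Bando, A. Kasue and H. Nakajima,
\emph{On a construction of coordinates at infinity on manifolds with fast
curvature decay and maximal volume growth}, Invent. Math. 97 (1989), 313--349.

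\bibitem[BE]{BE} M. Berger and D. Ebin,
\emph{Some decompositions of the space of symmetric tensors on a Riemannian
manifold}, J. Differential Geom. 3 (1969), 379--392.

\bibitem[Be]{Be} A.L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[ChC1]{ChC1} J. Cheeger and T.H. Colding,
\emph{Lower bounds on Ricci curvature and the almost rigidity of warped products},
Ann. of Math. 144 (1996), 189--237.

\bibitem[ChC2]{ChC2} J. Cheeger and T.H. Colding,
\emph{On the structure of spaces with Ricci curvature bounded below. I},
J. Differential Geom. 46 (1997), 406--480.

\bibitem[ChT]{ChT} J. Cheeger and G. Tian,
\emph{On the cone structure at infinity of Ricci flat manifolds with Euclidean
volume growth and quadratic curvature decay}, Invent. Math. 118 (1994), 493--571.

\bibitem[C1]{C1} T.H. Colding, \emph{Ricci curvature and volume convergence},
Ann. of Math. 145 (1997), 477--501.

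\bibitem[C2]{C2} T.H. Colding,
\emph{New monotonicity formulas for Ricci curvature and applications. I},
Acta Math. 209 (2012), 229--263.

\bibitem[CM1]{CM1} T.H. Colding and W.P. Minicozzi II,
\emph{On uniqueness of tangent cones for Einstein manifolds},
Invent. Math. 196 (2014), 515--588; arXiv:1206.4929.

\bibitem[CM2]{CM2} T.H. Colding and W.P. Minicozzi II,
\emph{Uniqueness of blowups and \L ojasiewicz inequalities},
Ann. of Math. 182 (2015), 221--285.

\bibitem[CN]{CN} T.H. Colding and A. Naber,
\emph{Characterization of tangent cones of noncollapsed limits with lower Ricci
bounds and applications}, Geom. Funct. Anal. 23 (2013), 134--148.

\bibitem[D]{D} D. DeTurck,
\emph{Deforming metrics in the direction of their Ricci tensors},
J. Differential Geom. 18 (1983), 157--162.

\bibitem[DS]{DS} S. Donaldson and S. Sun,
\emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, II},
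J. Differential Geom. 107 (2017), 327--371.

\bibitem[E]{E} D. Ebin, \emph{The manifold of Riemannian metrics},
Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 11--40.

\bibitem[HK]{HK} E. Heintze and H. Karcher,
\emph{A general comparison theorem with applications to volume estimates for
submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem[L]{L} S. \L ojasiewicz, \emph{Ensembles semi-analytiques},
IHES notes, 1965.

\bibitem[Pa]{Pa} J. Park,
\emph{Canonical identification at infinity for Ricci-flat manifolds},
arXiv:1910.12287.

\bibitem[P]{P} G. Perelman,
\emph{A complete Riemannian manifold of positive Ricci curvature with Euclidean
volume growth and nonunique asymptotic cone}, Comparison geometry, MSRI Publ. 30,
Cambridge Univ. Press, 1997, 165--166.

\bibitem[S]{S} L. Simon,
\emph{Asymptotics for a class of non-linear evolution equations, with applications
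to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem[W]{W} X. Wang,
\emph{Remark on an inequality for closed hypersurfaces in complete manifolds with
nonnegative Ricci curvature}, arXiv:2101.07660.

\bibitem[Wh]{Wh} E.F. Whittlesey, \emph{Analytic functions in Banach spaces},
Proc. Amer. Math. Soc. 16 (1965), 1077--1083.

\bibitem[YZ]{YZ} Z. Yan and X. Zhu,
\emph{Uniqueness of the asymptotic limits for Ricci-flat manifolds with linear
volume growth II}, arXiv:2601.01623.

\end{thebibliography}

\end{document}
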